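\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\tvs}{tvs}
\DeclareMathOperator{\avg}{avg}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{{\bf Total vertex irregularity strength \\ of large regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $d$-regular graph on $n\ge n_0$ vertices has total vertex irregularity strength exactly $\lceil\frac{n+d}{d+1}\rceil$, where $n_0$ does not depend on $d$. This settles the regular case of the conjecture of Nurdin, Baskoro, Salman, and Gaos ({\em On the total vertex irregularity strength of trees, Discrete Math. 310 (2010), 3043--3048}) for all but finitely many graphs.
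\end{abstract}

\medskip
{\noindent\small \textbf{Keywords:} total vertex irregularity strength, irregular labeling, regular graph, discrepancy.}

\section{Introduction}

All graphs below are finite and simple, and they need not be connected. A {\em total $k$-labeling} assigns a label from $\{1,\dots,k\}$ to every vertex and every edge. The {\em weight} of a vertex is the sum of its own label and the labels of its edges. Ba\v{c}a, Jendrol', Miller, and Ryan~\cite{BJMR} defined the {\em total vertex irregularity strength} $\tvs(G)$ as the least $k$ for which some total $k$-labeling of $G$ has pairwise distinct weights.

If $G$ is $d$-regular of order $n$, then all weights lie between $d+1$ and $k(d+1)$, and so $\tvs(G)\ge\lceil\frac{n+d}{d+1}\rceil$. Nurdin, Baskoro, Salman, and Gaos~\cite{NBSG} conjectured that the analogous counting bound for general graphs is always attained. Susanto, Simanjuntak, and Baskoro~\cite{SSB} found non-regular counterexamples, but the regular case has remained open (see~\cite{SZ}).

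\begin{conjecture}[Nurdin, Baskoro, Salman \& Gaos~\cite{NBSG}, regular case]\label{conj}
Every $d$-regular graph $G$ on $n$ vertices satisfies
$$\tvs(G)=\left\lceil\frac{n+d}{d+1}\right\rceil .$$
\end{conjecture}

For graphs of minimum degree $\delta$, Anholcer, Kalkowski, and Przyby{\l}o~\cite{AKP} proved that $\tvs(G)\le3\lceil n/\delta\rceil+1$, and Majerski and Przyby{\l}o~\cite{MP} reduced the factor $3$ to $2+o(1)$ for dense graphs. Deng's recent proof of the Faudree--Lehel conjecture~\cite{Deng} implies that $\tvs(G)\le n/d+C$ for $d$-regular graphs with $d\ge2$, where $C$ is an unspecified constant.

General exact results are confined to small degrees. Barra and Afifurrahman~\cite{BA} confirmed Conjecture~\ref{conj} for cubic graphs with a perfect matching, and Shan and Zhong~\cite{SZ} for all cubic and $4$-regular graphs. The latter authors also obtained it for fixed $d$ and $n\ge n_0(d)$. For this they used a theorem of Cao, Tang, and Wu~\cite{CTW} on degree frequencies in spanning subgraphs, which requires $d\le n^{1/12-\varepsilon}$.

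Here we remove every restriction on the degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that every $d$-regular graph $G$ on $n\ge n_0$ vertices satisfies
$$\tvs(G)=\left\lceil\frac{n+d}{d+1}\right\rceil .$$
Moreover, this value is attained by a labeling whose weights are $n$ consecutive integers.
\end{theorem}

When $d+1$ divides $n-1$, every possible weight has to occur exactly once, even if only three labels are available. We therefore treat the smallest and the largest weights separately. The other vertices are ordered at random, and the resulting weights are adjusted until they are narrowly majorized by the target values. We then round them to the targets by the method of Beck and Fiala~\cite{BF}, using thin spanning trees~\cite{AGMOS} to ensure that the edges can absorb the errors.

\section{Proof of Theorem~\ref{thm:main}}

Throughout, $G=(V,E)$ is $d$-regular of sufficiently large order $n$, and $\ell=\lceil\ln n\rceil$. Asymptotic notation refers to $n\to\infty$ and is uniform in $G$. An event holds {\em with overwhelming probability} if it fails with probability $n^{-\omega(1)}$. We write $\deg(v,X)$ for the number of neighbors of $v$ in $X$, $e(X)$ for the number of edges inside $X$, and $z_+=\max\{z,0\}$. For a function $g$ on vertices, $g(X)=\sum_{v\in X}g(v)$.

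For a real $K$, a {\em $K$-weighting} is a function $V\cup E\to[0,K]$, with weights of vertices defined as before. Most of our work goes into the following fractional statement.

\begin{proposition}\label{prop}
Let $1\le d<n/2$ and $K\ge2$. Suppose that either $K$ is an integer with $n-1\le K(d+1)\le n+5$, or $K(d+1)=n+5$. Then $G$ has a $K$-weighting whose weights are $n$ consecutive integers.
\end{proposition}

We pass to integers by a standard extreme point argument; compare \cite[Lemma~4.1]{AW} and \cite[Lemma~4]{Deng}.

\begin{lemma}\label{lem:int}
Let $K_0$ be a positive integer. If a $K_0$-weighting has integer weights, then some integer-valued $K_0$-weighting has the same weights.
\end{lemma}

\begin{proof}
Let $w(v)$ be the weights. Take an extreme point $f$ of the nonempty polytope of all $f\in[0,K_0]^E$ with $w(v)-K_0\le\sum_{e\ni v}f(e)\le w(v)$ for every $v$. Let $F$ be the set of non-integer edges, and let $T$ be the set of their ends at which a constraint is tight. Extremality gives $|F|\le|T|$, while every vertex of $T$ meets at least two edges of $F$. Hence $F$ is a union of disjoint cycles on $T$, along which consecutive fractional parts sum to $1$.

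Round each cycle alternately up and down. On an even cycle no sum changes. On an odd cycle only the sum at the starting vertex changes, by $1$ or $-1$ as we choose, and one of these choices is admissible. The vertex labels supply the remaining differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop}]
Put $K_0=\lceil\frac{n-1}{d+1}\rceil$. It suffices to find a $K_0$-weighting whose weights are consecutive integers, since we may then apply Lemma~\ref{lem:int} and add $1$ to all labels. The case $d=0$ is trivial.

If $d\ge n-2$, number the vertices $0,\dots,n-1$ so that every non-edge $ij$ has $i+j=n-1$. Give value $1$ to the edges $ij$ with $i+j\ge n$ and to the vertices $i\ge n/2$, and value $0$ elsewhere. Then $i$ has weight $i$.

If $n/2\le d\le n-3$, then $K_0=2$. By Dirac's theorem, we can delete perfect matchings (for even $n$) or Hamilton cycles (for odd $n$) until the degree lies in $[\frac{n-3}2,\frac n2)$. The deleted edges get value $0$, and $K_0$ is unchanged. Finally, for $d<n/2$ we apply Proposition~\ref{prop} with $K=\min\{K_0,\frac{n+5}{d+1}\}$.
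\end{proof}

From now on, $d$ and $K$ are as in Proposition~\ref{prop}.

\subsection{Small degrees}

We use the random subgraph of Frieze, Gould, Karo\'nski, and Pfender~\cite{FGKP}. As in~\cite{CTW}, we correct it on a matching, although here the matching edges receive half of the maximum value.

\begin{lemma}\label{lem:thr}
Let $1\le k\le d$ be an integer with $K\ge(k\ell)^{50}$. There are a function $E\to\{0,K/2,K\}$ and an ordering of $V$ such that the sums $p_0\le\dots\le p_{n-1}$ at the vertices satisfy the following:
\begin{enumerate}[(i)]
\item $p_i\le i$ and $dK-p_{n-1-i}\le i$ for $0\le i<kK$;
\item if $k=d$, then $p_i\le i\le p_i+K$ for all $i$;
\item if $\ell^4\le k\le d/3$, then every vertex has $k+O(\sqrt k\,\ell)$ neighbors among the first $\lfloor kK\rfloor$ vertices, and likewise among the last $\lfloor kK\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent uniform variables $\xi_v\in[0,1]$, and let $H$ consist of the edges $uv$ with $\xi_u+\xi_v>1$. The degree of $v$ in $H$ is the rank of $\xi_v$ among the numbers $1-\xi_u$, $u\in N(v)$, so it is uniform on $\{0,\dots,d\}$. Thus the number $n_j$ of vertices of degree less than $j$ has mean $jK+O(1)$.

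Call a vertex {\em outer} if its degree in $H$ is at most $k$ or at least $d-k$, and put $k'=k\ell^3$. By the Chernoff bound, with overwhelming probability each outer vertex has $\xi_v$ within $k'/d$ of the corresponding end of $[0,1]$, and each vertex has $O(k')$ outer neighbors. For $j\le k+1$ we may therefore count in $n_j$ only vertices with $\xi_v\le k'/d$.

Resampling $\xi_u$ affects this count only if the old or the new value is within $k'/d$ of $0$ or $1$. It then changes the count by at most $1+|\{v\in N(u):\xi_v\le k'/d\}|$. By the Efron--Stein inequality the variance is $O(Kk'^3)$. So with probability $1-o(1)$ we have $|n_j-jK|\le K^{0.6}$ for all $j\le k+1$, and symmetrically for the largest degrees.

For each outer degree $j$, choose $\lceil2K^{0.6}\rceil$ edges of $H$ at vertices of degree $j$ (if $j>0$), and as many edges of $G-E(H)$ at such vertices (if $j<d$). All these edges can be chosen greedily to be disjoint, since at any time only $O(kk'K^{0.6})=o(K)$ outer vertices are covered or adjacent to covered ones. Give the chosen edges value $K/2$, the other edges of $H$ value $K$, and all remaining edges value $0$. For $1\le j\le k$ we obtain
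$$(j-\tfrac14)K\le|\{i:p_i\le(j-1)K\}|\le jK\le|\{i:p_i<jK\}|\le(j+\tfrac14)K ,$$
and symmetrically at the other end. All $p_i$ are multiples of $K/2$ and $n-1\le(d+1)K$, so (i) and (ii) follow.

For (iii), the first $\lfloor kK\rfloor$ vertices include all those of degree at most $k-2$, and none of degree above $k$. By the Chernoff bound, they include all $v$ with $d\xi_v\le k-3\sqrt k\,\ell$ and none with $d\xi_v\ge k+3\sqrt k\,\ell$. A further application of the Chernoff bound to each neighborhood gives (iii).
\end{proof}

If $d\le n^{1/60}$, then Proposition~\ref{prop} follows from (ii) by giving the $i$th vertex the label $i-p_i$. We may thus assume that
\begin{equation}\label{eq:large}
d>n^{1/60},\qquad\text{and hence}\qquad K/n=O(n^{-1/60}).
\end{equation}

\subsection{Rounding to a permutation}

For $y\in\mathbb R^X$ with $|X|=k$, define
$$\Gamma_y(\tau)=\sum_{i=0}^{k-1}(\tau-i)_+-\sum_{v\in X}(\tau-y(v))_+ .$$
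This function is piecewise linear with integer slopes, and it is concave between consecutive integers. It vanishes identically if and only if $y$ is a permutation of $0,\dots,k-1$. We call $y$ {\em majorized} if $\Gamma_y\ge0$ and $y(X)=\binom k2$. In that case all coordinates lie in $[0,k-1]$, and $\Gamma_y(0)=\Gamma_y(k-1)=0$.

\begin{lemma}\label{lem:BF}
Let $y$ be majorized, let $0=u_0<\dots<u_r=k-1$ be integers, and let $\mathcal A$ be a family of subsets of $X$ containing each element at most $b$ times. Then we can move the coordinates lying in each $(u_{i-1},u_i)$ within $[u_{i-1},u_i]$ to obtain a majorized $y'$ such that:
\begin{enumerate}[(i)]
\item $\Gamma_{y'}=\Gamma_y$ at all $u_i$ and at all integer zeros of $\Gamma_y$, and coordinates at these points do not move;
\item the points $u_i$ and the integer zeros of $\Gamma_{y'}$ cut $[0,k-1]$ into open intervals containing at most one coordinate of $y'$ each;
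\item $|y'(A)-y(A)|\le2b\lambda_A$ for $A\in\mathcal A$, where $\lambda_A$ is the largest length of an interval $[u_{i-1},u_i]$ containing some $y(v)$ with $v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the current vector, call the open intervals described in (ii) {\em cells}. A coordinate is {\em floating} if it shares a cell with another one. Suppose that $f>0$ coordinates are floating. They occupy at most $f/2$ cells, and fewer than $f/2$ sets of $\mathcal A$ contain more than $2b$ of them. Hence some nonzero vector supported on the floating coordinates has sum zero on each of these cells and sets.

Moving along this vector changes $\Gamma$ only inside these cells. We stop as soon as a coordinate reaches an end of its cell or $\Gamma$ gains an integer zero. By concavity, $\Gamma$ stays nonnegative. Zeros persist and no coordinate starts floating again, so repeating this step terminates, giving (i) and (ii). The sum over $A$ is constant until at most $2b$ of its coordinates float, and each of these then moves by at most $\lambda_A$ in total.
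\end{proof}

The next lemma supplies the family $\mathcal A$. It uses the following known fact~\cite{AGMOS}, which also follows from Karger's cut sampling theorem~\cite{Kar}: {\em every $f$-edge-connected graph on $\nu$ vertices has a spanning tree containing at most an $O(\log\nu/f)$ fraction of the edges of every cut.}

\begin{lemma}\label{lem:absorb}
Let $H$ be a graph with at most $n$ vertices and minimum degree at least $f\ge1$. There is a family $\mathcal A(H)$ of subsets of $V(H)$, containing each vertex $O(\ell)$ times, with the following property. If $\delta\in\mathbb R^{V(H)}$ satisfies $|\delta(A)|\le B$ for all $A\in\mathcal A(H)$, then $\delta$ is the vector of weights of a real labeling of $V(H)\cup E(H)$ whose labels have absolute value $O(B\ell^2/f)$.
\end{lemma}

\begin{proof}
Form a graph on the vertices $v',v''$ ($v\in V(H)$), with edges $u'v''$ and $v'u''$ for each $uv\in E(H)$, and add a root $o$ adjacent to all of them. A set of $j\ge1$ non-root vertices is left by at least $j\max\{1,f+2-j\}\ge f$ edges. Take a spanning tree as above. Its depth-first order from $o$ induces two orders of $V(H)$, one for each copy. Let $\mathcal A(H)$ consist of the dyadic intervals of both orders.

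Give $v'$ the supply $\delta(v)$ and $v''$ the supply $-\delta(v)$. The descendants of a vertex form an interval of the depth-first order, so they have total supply $O(B\ell)$. Hence the supplies can be routed on the tree with $O(B\ell)$ units per edge. It follows that every vertex set has supply at most $O(B\ell^2/f)$ times the size of its cut. By the max-flow min-cut theorem, the supplies are realized by a flow $\varphi$ with $O(B\ell^2/f)$ units per edge. Label $uv$ by $\frac12(\varphi(u',v'')+\varphi(v',u''))$, and label $v$ by $\frac12(\varphi(v',o)+\varphi(o,v''))$.
\end{proof}

\subsection{The extreme weights}

Let $\beta^-=0$ if $K$ is an integer, and $\beta^-=3$ otherwise. Put $\beta^+=K(d+1)-n+1-\beta^-$, so that $0\le\beta^-\le\beta^+\le6$. Our target weights are $\beta^-,\dots,\beta^-+n-1$.

Every vertex will be placed on the {\em side} $-$ or $+$. The {\em cost} of a vertex is its weight if it is on side $-$, and $K(d+1)$ minus its weight if it is on side $+$. In terms of costs, a $K$-weighting is described as follows:
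\begin{itemize}
\item an edge between the sides gives its two ends nonnegative {\em shares} with sum $K$;
\item an edge within a side contributes the same amount from $[0,K]$ to both ends;
\item a vertex label contributes an amount from $[0,K]$ to its vertex.
\end{itemize}

Let $L$ and $s$ be integers, put $m=s/K$, and suppose that
$$L\ge\ell^{10}\qquad\text{and}\qquad L^{200}\le m\le\ell^{O(1)}.$$
A {\em seed} consists of disjoint sets $S^-,S^+$ on the respective sides, each numbered $0,\dots,a-1$, together with shares for the edges between them and a {\em reserve} $r(z)\in[0,s]$ for every $z\in S=S^-\cup S^+$. Writing $g^\pm(v)=K\deg(v,S^\mp)-a$, we require the following for both signs.
\begin{enumerate}
\item[(S1)] If $z$ has number $i$, then its shares and $r(z)$ sum to at most $i+\beta^-$.
\item[(S2)] $r(S^\pm)\ge s^2/L$, and $K\,r(N(v)\cap S^\pm)\le s^2$ for every vertex $v$.
\item[(S3)] $a\le Km^2$, and every vertex has at most $m^2$ neighbors in $S$.
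\item[(S4)] $g^\pm(v)\ge-s$ for $v\notin S$, and $\sum_{v\notin S}g^\pm(v)^2\le ns^2$.
\end{enumerate}

\begin{lemma}\label{lem:seed}
For some $L$ and $s$ as above, $G$ has a seed.
\end{lemma}

\begin{proof}
{\bf Case 1.} $K\ge\ell^{300000}$. \quad
Apply Lemma~\ref{lem:thr} with $k=\ell^{4000}$. Let $S^-$ and $S^+$ be the first and the last $a=\lfloor kK\rfloor$ vertices, numbered from the respective ends, and keep the values of the edges between them. All shares are multiples of $K/2$. So (S1) holds if the reserve of the $i$th vertex is the remainder of $i$ modulo $K/2$. Then $r(S^\pm)\ge aK/5$, and Lemma~\ref{lem:thr}(iii) gives $g^\pm=O(K\sqrt k\,\ell)$. All conditions hold with $L=\ell^{10}$ and $s=\lceil K\sqrt k\,\ell^2\rceil$.

\medskip\noindent
{\bf Case 2.} $K<\ell^{300000}$. \quad
Put $\Lambda=\lceil K\rceil$, $L=(\Lambda\ell)^{10}$, $b'=2\Lambda L^{400}$, and $b=\ell b'$. In each step $i=0,\dots,b-1$ we add one vertex to each side. An edge between these two is charged entirely to the one chosen second, unless stated otherwise.

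The {\em surplus} $\rho(z)$ of a vertex added in step $i$ is $i+\beta^-$ minus its shares at the end of that step. We will keep it nonnegative. On every edge to a later vertex of the opposite side, $z$ takes the share $\rho(z)/(2b)\le1$. Thus (S1) holds with $r=\rho/2$.

For a given side, the {\em load} of an unused vertex is $K$ times its number of neighbors on the opposite side. Its {\em reduced load} is obtained by subtracting $\rho(z)/(2b)$ for each such neighbor $z$. Suppose the opposite side has $j$ vertices and total surplus $\varrho$. Since $G$ is regular and $b=\ell^{O(1)}$, the averages of the load and of the reduced load over the unused vertices are at most
\begin{equation}\label{eq:load}
j+n^{-1/2}\qquad\text{and}\qquad j+n^{-1/2}-\frac{\varrho}{3Kb},
\end{equation}
respectively.

Group the steps into rounds of length $\Lambda$, which the two sides take turns to {\em lead}. For a round starting at step $i$, let $i-x$ be the least reduced load for the leading side. We claim that the round can be performed so that the leading side gains surplus at least $\max\{1,x\}$.

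If $\beta^-=3$, then in each step we take a vertex of least reduced load for the leading side, and then one of least load for the other side. The claim follows from~\eqref{eq:load}. So let $K$ be an integer. Then $i$ and all loads are multiples of $K$.
\begin{itemize}
\item If $x\ge1$, take a vertex of least reduced load for the leading side. By~\eqref{eq:load}, the other side then has a vertex of load less than $i+2$, and hence at most $i$.
\item If $x<1$, all loads for the leading side are at least $i$, so all but $\sqrt n$ of them equal $i$. By~\eqref{eq:load} and Markov's inequality, three unused vertices have load at most $i$ for the other side. As $d<n/2$, two of them have at least $n/7$ common non-neighbors. In steps $i$ and $i+1$, we use these two for the other side, and two common non-neighbors of load $i$ for the leading side. Each side gains at least $1$.
\end{itemize}
In each remaining step $j$ of the round, take a vertex of load at most $j$ for the leading side. If $K\nmid j+1$, then~\eqref{eq:load} again yields a vertex of load at most $j$ for the other side. If $K\mid j+1$, we disregard the first vertex when choosing the second. Both then have load at most $j+1-K\le j-K/2$, and we split a possible edge between them evenly. This proves the claim.

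Let $\mu(i)$ be the total surplus after $i$ steps. Then $\lfloor i/\Lambda\rfloor\le\mu(i)\le4b^2<2^{\ell-1}$. Hence some $a\in\{2b',3b',\dots,b\}$ satisfies $\mu:=\mu(a)\le2\mu(a-b')$. We keep the first $a$ steps and put $s=\lceil K^2\ell\sqrt\mu\,\rceil$. The bounds on $m$, condition (S3), and the second part of (S2) are immediate.

After $a-b'$ steps, one side has surplus at least $\mu/4$. By~\eqref{eq:load}, the other side then gains at least $\mu/(24Kb)$ in each of the next $b'/(2\Lambda)$ rounds that it leads. So $r(S^\pm)\ge\mu/(200K^2\ell)\ge s^2/L$, which completes (S2).

Fix a side, and let $i+g_i(v)$ be the load of an unused vertex $v$ after $i\le a$ steps. A round led by this side and starting at $i'\le i$ gains at least $-g_{i'}(v)\ge-g_i(v)-(i-i')$. Summing over these rounds, and using $-g_i(v)\le i$, we get
$$\mu\ge\frac{(-g_i(v)-2\Lambda)_+^2}{4\Lambda}.$$
Hence $g_i(v)\ge-s/2$. In particular, a vertex $z$ added in step $i$ has $\rho(z)\le3-g_i(z)+\mu/(2b)\le s$.

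By~\eqref{eq:load}, the same round also gains at least a third of the average of $|g_{i'}|$ over the unused vertices. We have $|g_{i'}(v)|\ge|g_a(v)|-K(a-i')$ and $|g_a(v)|\le Ka$. Summing again gives
$$\sum_{v\notin S}\frac{(|g_a(v)|-2K\Lambda)_+^2}{4K\Lambda}\le3\mu n ,$$
and (S4) follows.
\end{proof}

\subsection{Ordering the remaining vertices}

Fix a seed. By~\eqref{eq:large}, any fixed power of $m$ times any fixed positive power of $K/n$ is $o(1)$. We use this without further mention. Put
$$n'=n-2a,\qquad N=\lfloor n'/2\rfloor,\qquad \sigma(t)=\sqrt{s^2+Kt},\qquad w_0=sL^{20},\qquad \eta=L^{-7}.$$
Note that $K\le\sigma(t)L^{-200}$ and $w_0\le Km^2$. We write $\sigma$ for $\sigma(t)$ or $\sigma(\tau)$ when the argument is clear.

The complement of $G-S$ has minimum degree at least $N-a-1$, and so it has a matching of that size. We can therefore fix $N$ disjoint pairs in $V\smallsetminus S$, at most $a+1$ of which are edges of $G$. Let $R$ be their union and let $P=V\smallsetminus R$. We write $\avg$ for the average over $R$, and put $\hat g=\max\{|g^-|,|g^+|\}$. By (S3), (S4), and $g^\pm(V)=a(Kd-n)$,
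\begin{equation}\label{eq:basic}
\deg(v,R)=d-O(m^2),\quad \hat g\le Km^2,\quad \avg\hat g^2\le3s^2,\quad \avg g^\pm=O\Big(\frac{K^2m^4}{n}\Big).
\end{equation}
Moreover, $2e(R)=d(n-2|P|)+2e(P)$ gives
\begin{equation}\label{eq:density}
\frac{K\,e(R)}{2N(N-1)}=1+\frac{\beta^-+\beta^++1-K+o(K)}{n}.
\end{equation}

An {\em ordering} assigns the {\em times} $0,\dots,N-1$ to the pairs and puts the two vertices of each pair on opposite sides. If $n'$ is odd, the unpaired vertex gets time $N$ and side $-$. Let $V_t^\pm$ be the set of vertices of side $\pm$ and time less than $t$, and put
$$\gamma_t^\pm(v)=K\deg(v,V_t^\mp)-t .$$

An ordering defines the following {\em initial weighting}. The edges between $S^-$ and $S^+$ keep their shares, and an edge inside a pair is split evenly. Every other edge between the sides is charged entirely to its later end, where $S$ precedes all other vertices. Edges within a side and labels in $S$ contribute $0$, and all other labels contribute $\eta K$.

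For $v\notin S$ of side $\pm$ and time $j$, let $x^\pm(v)=j$, and let $y^\pm(v)$ be the cost of $v$ minus $a+\beta^\pm$. Define the values for the other sign by $x^-+x^+=y^-+y^+=n'-1$. Then $x^-$ is a permutation of $0,\dots,n'-1$, and $y^-(v)$ is the weight of $v$ minus $a+\beta^-$. Our aim is to make $y^-$ a permutation as well.

In the initial weighting, a vertex of side $\pm$ and time $j$ has
\begin{equation}\label{eq:y}
y^\pm(v)=j+g^\pm(v)+\gamma_j^\pm(v)+O(K).
\end{equation}
For this weighting, put $M^\pm=-\Gamma_{y^\pm}$ and $M=M^-+M^+$. Finally, define
$$\phi^\pm(v)=\frac{K\,r(N(v)\cap S^\mp)}{2w_0},\qquad \tilde g^\pm=g^\pm-\phi^\pm+sL^{-22}+s\cdot\mathbf 1[g^\pm>w_0/4].$$
By (S2), $\phi^\pm\le sL^{-20}$ and $\avg\phi^\pm\ge sL^{-21}/3$. Hence, by (S4) and~\eqref{eq:basic},
\begin{equation}\label{eq:tilde}
\tilde g^\pm\ge-2s\qquad\text{and}\qquad\avg\tilde g^\pm\le-sL^{-21}/4 .
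\end{equation}

\begin{lemma}\label{lem:order}
Some ordering has the following properties for both signs.
\begin{enumerate}
\item[\rm(O1)] Every vertex has $\big(\lambda+O(\sqrt{K\lambda}\,\ell+K\ell^2)\big)/K$ neighbors of side $\pm$ in any $\lambda$ consecutive times.
\item[\rm(O2)] For $0\le\tau\le N$ and $\lambda\ge s$, only $O(s^2/\lambda+\ell^3)$ vertices satisfy $\lambda\le|x^\pm(v)-\tau|\le4\hat g(v)$. Only $O(sL^{-20})$ vertices of time less than $w_0$ have $\hat g>w_0/4$.
\item[\rm(O3)] For $w_0/2\le\tau\le N$, there are $\tau+O(\sigma L^{-19})$ vertices with $y^\pm(v)\le\tau$.
\item[\rm(O4)] For integers $0\le\tau\le w_0-sL^2$, more than $\tau$ vertices $v\in V_{w_0}^\pm$ satisfy $x^\pm(v)+\tilde g^\pm(v)\le\tau-sL^{-30}$.
\item[\rm(O5)] For integers $w_0\le t\le N$,
$$\frac{Kt}{5L}-O(\sigma^2L^{-19})\le M(t)-M(w_0)\le O(\sigma^2\ell^2).$$
\end{enumerate}
\end{lemma}

\begin{proof}
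Choose the ordering uniformly at random. Two standard facts hold with overwhelming probability.
\begin{enumerate}
\item[(C1)] For a fixed $Z\subseteq R$, the number of vertices of $Z$ on a given side in $\lambda$ given times is within $(\sqrt\nu+\ell)\ell$ of $\nu=\lambda|Z|/(2N)$.
\item[(C2)] Consider a sum over $\lambda$ times, in which each term depends only on the ordered pair at that time and has absolute value at most $B$. This sum is within $O(B\sqrt\lambda\,\ell)$ of its mean, also conditionally on an initial segment of the ordering.
\end{enumerate}
The first is the Chernoff bound for sampling without replacement, and the second is Azuma's inequality. We use them polynomially many times. Every estimate below holds with overwhelming probability, except~\eqref{eq:control}, which holds with probability at least $n^{-O(1)}$. So they can all be satisfied at once. We treat the sign $-$ and integer $\tau$, and omit the superscript. The other sign is symmetric.

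\medskip\noindent
{\bf Properties (O1), (O2), and (O4).} \quad
Property (O1) follows from (C1) and~\eqref{eq:basic}. For (O2), apply (C1) to the level sets of $\hat g$. The distances $|x(v)-\tau|\in[2^i\lambda,2^{i+1}\lambda)$ account for $O(s^2/(2^i\lambda)+\ell^2)$ vertices, and the second statement is obtained in the same way. By~\eqref{eq:tilde}, the count in (O4) has mean at least $\tau-sL^{-30}-\avg\tilde g\ge\tau+sL^{-21}/5$, so (C2) applies.

The time of $v$ is at most $\tau+|x(v)-\tau|$. Hence~\eqref{eq:y} and (O1) give, for every $\tau\in[0,N]$,
\begin{equation}\label{eq:far}
|y(v)-x(v)|\le\hat g(v)+\tfrac12|x(v)-\tau|+O(\sigma(\tau)\ell).
\end{equation}

\medskip\noindent
{\bf Sums over initial segments.} \quad
We show that for all $t$ and all $A,B\in\{V_t^-,V_t^+\}$,
\begin{equation}\label{eq:quad}
g^\pm(A)=O(\sigma^2\ell^2)\qquad\text{and}\qquad K\sum_{v\in A}\deg(v,B)=t^2+O(\sigma^2\ell^2).
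\end{equation}
Integrating (C1) over the level sets of $g^\pm$ gives $g^\pm(A)=t\avg g^\pm+O((s\sqrt t+Km^2)\ell^2)$, which proves the first estimate.

For the second, select each pair independently with probability $p=t/N$, and choose its sides at random. Exactly $t$ pairs are selected with probability at least $1/(N+1)$, so it suffices to work in this model. Put $\xi_v=\mathbf 1[v\in A]-p/2$ and $\zeta_v=\mathbf 1[v\in B]-p/2$. Then
$$\sum_{v\in A}\deg(v,B)=\frac{p^2}2e(R)+\frac p2\sum_{v\in R}\deg(v,R)(\xi_v+\zeta_v)+\sum_{u\in R}\ \sum_{v\in N(u)\cap R}\xi_u\zeta_v .$$
The first term is $t^2/K+O(t)$ by~\eqref{eq:density}. When $t$ pairs are selected, we may replace $\deg(v,R)$ in the second term by $\deg(v,R)-d=O(m^2)$. By Hoeffding's inequality, that term is then $O(pm^2\sqrt N\ell)=O(t)$.

In the third term, the edges inside pairs contribute $O(a)$. The rest is a martingale when the pairs are exposed one by one. By the Chernoff bound, the sums of $\xi$ and of $\zeta$ over the exposed part of any neighborhood are $O(\vartheta)$, where $\vartheta=(\sqrt t+\ell)\ell$. As long as this holds, the increments are $O(\vartheta)$ and have conditional variance $O(p\vartheta^2)$. Freedman's inequality then bounds the martingale by $O(\vartheta^2)$. Since $Ka\le s^2$, this proves~\eqref{eq:quad}.

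\medskip\noindent
{\bf Property (O3).} \quad
Let $w=\min\{\tau,\lfloor\sigma L^{20}\rfloor\}$, so that $w\ge\sigma L^{20}/3$. Condition on the first $\tau-w$ times. Let $R'$ be the unused part of $R$, and put $\chi=g+\gamma_{\tau-w}$. By (O1),
\begin{equation}\label{eq:window}
y(v)=x(v)+\chi(v)+O(\sigma L^{-89})\qquad\text{whenever }|x(v)-\tau|<w .
\end{equation}
On side $-$ this comes from~\eqref{eq:y}. Vertices of side $+$ occur only if $\tau\ge N-w$. Up to $O(K)$, the weight of such a vertex is $K$ times its number of neighbors that are on side $+$ or have a later time on side $-$. This gives~\eqref{eq:window} for them too.

We have $\chi(V)=(a+\tau-w)(Kd-n)=O(\sigma^2)$ and $\chi(P)=O(Km^3\sigma\ell)$. Also $\chi(R\smallsetminus R')=O(\sigma^2\ell^2)$ by~\eqref{eq:quad}, and $|R'|\ge2w$. If $\tau\le N/2$, then $|R'|\ge N$, and otherwise $Km^3\ell\le\sigma$. In both cases it follows, using~\eqref{eq:basic}, that $\chi$ and $(|\chi|-w)_+$ have average $O(\sigma L^{-19})$ over $R'$.

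Each paired vertex in the window~\eqref{eq:window} is uniform on $R'$. So by (C2), the window contains $w+O(\sigma L^{-19})$ vertices with $y(v)\le\tau$. By~\eqref{eq:far} and (O2), all but $O(\sigma L^{-20})$ vertices outside the window have $x(v)$ and $y(v)$ on the same side of $\tau$. This proves (O3).

\medskip\noindent
{\bf Property (O5).} \quad
Write $M(t)=U(t)+X^-(t)+X^+(t)$, where $U(t)=\sum_\pm\sum_{v\in V_t^\pm}(x^\pm(v)-y^\pm(v))$ and
$$X(t)=\sum_{x(v)<t}(y(v)-t)_++\sum_{x(v)\ge t}(t-y(v))_+\ \ge0 .$$
If $e_t$ is the number of edges between $V_t^-$ and $V_t^+$, then
$$U(t)=t(t-1)-Ke_t-g^-(V_t^-)-g^+(V_t^+)+(\beta^-+\beta^+-2\eta K)t .$$
Thus $U(t)=O(\sigma^2\ell^2)$ by~\eqref{eq:quad}. By~\eqref{eq:far},
$$X(t)\le O(\sigma^2\ell^2)+\sum_v\big(\hat g(v)-\tfrac14|x(v)-t|\big)_+ .$$
Vertices with $\hat g\le s$ contribute $O(s^2)$ to this sum. By (C1), those with $2^is<\hat g\le2^{i+1}s$ contribute $O(s^2+2^is\ell^2)$. Hence $|M(t)|=O(\sigma^2\ell^2)$, which gives the upper bound in (O5).

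For the lower bound, let $\psi_w(z)=z^2/2$ if $|z|\le w$, and $\psi_w(z)=w|z|-w^2/2$ otherwise. This function is convex, $w$-Lipschitz, and nondecreasing in $w$. Put
$$\psi=\psi_{w_0},\qquad Q_t^\pm=\psi'(g^\pm)\gamma_t^\pm+\frac{(\gamma_t^\pm)^2}{L},\qquad Y(t)=U(t)+2\eta Kt+\avg(Q_t^-+Q_t^+).$$
It suffices to prove the following three estimates for all $w_0\le t\le N$:
\begin{align}
M^\pm(w_0)&\le\avg\psi(g^\pm)+O(s^2L^{-19}),\label{eq:start}\\
X^\pm(t)&\ge\avg\big(\psi(g^\pm)+Q_t^\pm\big)-O(\sigma^2L^{-19})-o\Big(\frac{Kt^2}n+\frac{Kt}L\Big),\label{eq:cross}\\
Y(t)&\ge\frac{Kt^2}{3n}+\frac{Kt}{4L}.\label{eq:control}
\end{align}

{\em Proof of~\eqref{eq:start}.} Only vertices of $V_{2w_0}^-$ can have $y(v)<w_0$, and they satisfy $y=x+g+O(sL^{-89})$. By (C2),
$$M^-(w_0)=\tfrac12\avg(w_0-g)_+^2-\tfrac12w_0^2+O(s^2L^{-19}).$$
As $g\ge-s$, the main term equals $\avg(\psi(g)-w_0g)$. Now use~\eqref{eq:basic}.

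\smallskip
{\em Proof of~\eqref{eq:cross}.} Every vertex satisfies
$$|\psi(g)+Q_t|=O\big(w_0Km^2+w_0\sqrt{Kt}\,\ell+Kt\ell^2/L\big).$$
So any $O(t)$ vertices contribute $o(Kt^2/n+Kt/L)$ to the average in~\eqref{eq:cross}. This settles the case $t>N/2$.

For $t\le N/2$, use~\eqref{eq:window} with $\tau=t$. Keep only the terms of $X(t)$ in the window, and replace $\chi$ by $\bar\chi=\min\{\chi,wL^{20}\}$. By (C2), $X(t)$ is at least the average of $\psi_w(\bar\chi)$ over $R'$, minus $O(\sigma^2L^{-19})$. By~\eqref{eq:basic} and (O1), replacing $\bar\chi$ by $g+\gamma_t$ changes this average by $O(\sigma^2L^{-19})$.

Since $w\ge w_0$, convexity gives $\psi_w(g+\gamma_t)\ge\psi(g)+\psi'(g)\gamma_t$. If $|g|\le w_0/2$, the difference between the two sides is exactly $\gamma_t^2/2\ge\gamma_t^2/L$. The other vertices form an $O(L^{-40})$ fraction of $R$, and they have $\gamma_t^2/L\le Kt$. Finally, $\psi_w\ge0$ and $|R\smallsetminus R'|\le2t$, so~\eqref{eq:cross} follows.

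\smallskip
{\em Proof of~\eqref{eq:control}.} We first bound the mean of $Y(t)$. As at most $a+1$ pairs are edges,
$$\E e_t\le\frac{t(t-1)e(R)}{2N(N-1)}+\frac{t(a+1)}N .$$
By~\eqref{eq:density} and $K\ge2$, this gives
$$t(t-1)-K\E e_t+(\beta^-+\beta^+)t\ge(\tfrac12-o(1))Kt^2/n-o(Kt/L).$$
By~\eqref{eq:basic}, $\E\gamma_t^\pm(v)=O(tKm^2/n)$, and the terms of $Y(t)$ containing $g^\pm$ have mean $o(Kt/L)$.

Each $\gamma_t^\pm(v)$ is a sum of $t$ terms with a common variance $\varsigma\ge(\frac12-o(1))K$ and with covariances at least $-\varsigma/(N-1)$. So $\E\gamma_t^\pm(v)^2\ge(\frac14-o(1))Kt$ for $t\le N/2$. For $t>N/2$ we have $Kt/L=o(Kt^2/n)$. In both cases,
$$\E Y(t)\ge\frac{Kt^2}{3n}+\frac{Kt}{3L}.$$

Next we use a consequence of optional stopping: a martingale that starts at $0$ and is bounded by $n^{O(1)}$ stays above $-n^{-2}$ throughout with probability at least $n^{-O(1)}$.

Let $\bar Y(t)$ be the mean of $Y(t)$ given the times of the pairs, and let $W$ be the set of the first $t$ pairs. Up to a function of $t$ alone,
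$$\bar Y(t)=\sum_{e\in W}l_e+\sum_{\{e,f\}\subseteq W}q_{ef},$$
where $l_e=O(Km^2)$ and
$$q_{ef}=-\frac K2\sum_{v\in e}\deg(v,f)+\frac4L\avg(\kappa_e\kappa_f),\qquad \kappa_e(v)=\frac K2\deg(v,e)-1 .$$
Here $\avg|\kappa_e|=O(1)$ and $\sum_{f\ne e}\kappa_f=O(Km^2)$. Hence $\sum_{f\ne e}q_{ef}=-Kd+O(Km^2)$ for every $e$.

Let $\lambda_e=O(Km^2)$ be the deviation of $l_e+\sum_{f\ne e}q_{ef}$ from its mean over all pairs. Again up to a function of $t$,
$$\bar Y(t)=\sum_{\{e,f\}\cap W=\emptyset}\Big(q_{ef}-\frac{\lambda_e+\lambda_f}{N-1}\Big)+\frac t{N-1}\sum_{e\in W}\lambda_e .$$
The last term has mean zero and is $o(Kt/L)$ by (C2). The first sum, divided by $\binom{N-t}2$, is a martingale for $t\le N-2$, and the sum is empty afterwards. So with probability at least $n^{-O(1)}$, this sum is never more than $1$ below its mean.

Now fix the times, and encode the sides by independent signs $\epsilon_j$. Both $e_t$ and $(\gamma_t^-)^2+(\gamma_t^+)^2$ are invariant under changing all signs, so they have no terms linear in the signs. Hence
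$$Y(t)-\bar Y(t)=\sum_{j<t}\alpha_j\epsilon_j+\sum_{i<j<t}\alpha_{ij}\epsilon_i\epsilon_j$$
with coefficients that do not depend on $t$. This is a martingale, so it stays above $-1$ with conditional probability at least $n^{-O(1)}$. This proves~\eqref{eq:control} and the lemma.
\end{proof}

\subsection{Constructing the weighting}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix an ordering from Lemma~\ref{lem:order}, and start with the initial weighting. The functions $M^\pm$ keep their meaning, while $y^\pm$ and $\Gamma^\pm=\Gamma_{y^\pm}$ now refer to the current weighting.

Call a vertex {\em early} if it is in $S$ or has time less than $w_0$, and {\em late} if it has time at least $N/2$. We can {\em raise} the cost of each early vertex by any amount in $[0,3Km^2]$ without changing other costs. To do so, spread the amount evenly over its edges to late vertices of the same side; there are at least $d/5$ of them by (O1). A late vertex has $O(m^2)$ early neighbors, so it receives $O(Km^4/d)=o(\eta K)$ in total. We subtract this from the contribution of its label. These edges are used for nothing else, so the amounts can be revised later.

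\bigskip\noindent
{\bf Stage 1: Using the reserves.} \quad
On every edge between $z\in S^\mp$ and $v\in V_{w_0}^\pm$, move the share $Kr(z)/(2w_0)$ from $v$ to $z$. This lowers the cost of $v$ by $\phi^\pm(v)$. By (O1), it increases the cost of $z$ by at most $r(z)$. By (S1), we can now raise the $i$th vertex of $S^\pm$ to the cost $i+\beta^\pm$. The seed thus takes the $a$ smallest and the $a$ largest target weights.

We also raise by $s$ every $v\in V_{w_0}^\pm$ with $g^\pm(v)>w_0/4$, and call these vertices {\em special}. By (O2), this changes $\Gamma^\pm$ by $O(s^2L^{-20})$.

\bigskip\noindent
{\bf Stage 2: Creating flexible edges.} \quad
Choose integers $0=t_0<\dots<t_J=N$ such that $h_j=t_j-t_{j-1}$ equals $sL^2$ until $w_0$ is reached, and lies between $\sigma(t_{j-1})L^2$ and $3\sigma(t_{j-1})L^2$ afterwards. The {\em block} $D_j^\pm$ consists of the vertices of side $\pm$ with time in $[t_{j-1},t_j)$. The unpaired vertex, if any, joins $D_J^-$. Over two consecutive blocks, $\sigma$ varies by a factor $1+o(1)$. Put
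$$T_j^\pm=\begin{cases}sL^{-22}\,t_j&\text{if }t_j\le w_0,\\ s^2L^{-2}+M^\pm(t_j)-M^\pm(w_0)+K(t_j-w_0)L^{-16}&\text{if }t_j\ge w_0,\end{cases}$$
and let $I_j=(T_j^-+T_j^+)/2$ and $Z_j=(T_j^--T_j^+)/2$.

By (O3), the slopes of $M^\pm$ on $[w_0/2,N]$ are $O(\sigma L^{-19})$. Hence $T_j^\pm-T_{j-1}^\pm=O(h_j\sigma L^{-19})$. By (O5),
\begin{equation}\label{eq:I}
\frac{\sigma(t_j)^2}{3L^2}\le I_j\le O(\sigma(t_j)^2\ell^2)\qquad\text{whenever }t_j>w_0/2 .
\end{equation}
We make three kinds of changes, each spread evenly over the edges concerned.
\begin{itemize}
\item[$(a)$] For $j<J$ and each sign, move a total share $I_j$ from $D_{j+1}^\mp$ to $D_j^\pm$ along the edges between these blocks.
\item[$(b)$] For each sign, increase the total cost of $D_J^\pm$ by $I_J$, using the edges inside this block.
\item[$(c)$] If $Z_j\ge Z_{j-1}$, move a total share $Z_j-Z_{j-1}$ from the later half of $D_j^+$ to the earlier half of $D_j^-$. Otherwise move $Z_{j-1}-Z_j$ with the sides exchanged.
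\end{itemize}
These edge sets are disjoint. By (O1), each has $\Theta(\sigma^2L^4/K)$ edges, so every edge changes by $o(K)$ and we still have a $K$-weighting. Let $F_j$ be the set of edges used in $(a)$, or in $(b)$ if $j=J$. By~\eqref{eq:I}, if $t_j>w_0/2$, then the values on $F_j$ are at distance $\Omega(KL^{-6})$ from both $0$ and $K$.

By (O1), changes $(a)$ and $(b)$ add $(I_j-I_{j-1})/h_j+O(\sigma L^{-100})$ to the cost of each vertex of $D_j^\pm$. Change $(c)$ adds $O(\sigma L^{-19})$, and it is void for $t_j\le w_0$. Thus, apart from the special raises, Stages~1 and~2 change each $y^\pm(v)$ by some $\delta^\pm(v)=O(\sigma L^{-19})$, where $\sigma$ is taken at the time of $v$. Moreover,
\begin{equation}\label{eq:early}
y^\pm(v)=x^\pm(v)+\tilde g^\pm(v)+O(sL^{-89})\qquad\text{for }v\in V_{w_0}^\pm .
\end{equation}

Put $\tau_0=w_0-sL^2$, and let $\tau_0\le\tau\le N$. By~\eqref{eq:far} and (O2), for all but $O(\sigma L^2)$ vertices, both the old and the new value of $y^\pm(v)$ lie on the same side of $\tau$ as $x^\pm(v)$. The exceptions have $|x^\pm(v)-\tau|=O(\sigma L^2+Km^2)$, and so $\delta^\pm(v)=O(\sigma(\tau)L^{-19})$. Therefore
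$$\Gamma^\pm(\tau)=-M^\pm(\tau)+\sum_{x^\pm(v)<\tau}\delta^\pm(v)+O(\sigma^2L^{-17}).$$
Stage~2 adds exactly $T_j^\pm$ to the total cost of $D_1^\pm\cup\dots\cup D_j^\pm$, and Stage~1 affects only early vertices. Across one block, both $M^\pm$ and the sum above vary by $O(\sigma^2L^{-17})$. Consequently,
\begin{equation}\label{eq:flat}
\Gamma^\pm(\tau)-\Gamma^\pm(\tau_0)=K\tau L^{-16}+O(\sigma^2L^{-17})\qquad\text{for }\tau_0\le\tau\le N .
\end{equation}

\bigskip\noindent
{\bf Stage 3: Obtaining a majorized vector.} \quad
Fix a sign, and list the values of $y^\pm$ as $y_0\le y_1\le\cdots$. By~\eqref{eq:early} and (O4), $y_i\le i$ for $i\le\tau_0$. By~\eqref{eq:y}, (O1), and the bounds $-s\le g^\pm\le Km^2$, every vertex with value at most $\tau_0$ lies in $V_{w_0}^\pm$. Hence (O3) shows that $y_i\ge i-O(sL^{-19})$ for $3w_0/4\le i\le\tau_0$, and that at most $\tau_0+O(sL^{-19})$ values are at most $\tau_0$.

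Let $q=\lfloor sL^{-8}\rfloor$. Raise $y_i$ to $i$ for $i<\tau_0-q$, and to $\tau_0$ for $\tau_0-q\le i<\tau_0$. This does not affect~\eqref{eq:flat} for either sign. For $\tau\le\tau_0$ we now have
$$\Gamma^\pm(\tau)=\sum_{\tau_0-q\le i<\tau_0}(\tau-i)_+-\sum_{i\ge\tau_0}(\tau-y_i)_+ .$$
The second sum is $O(s^2L^{-38})$, and it vanishes unless $\tau\ge\tau_0-O(sL^{-19})$. So $\Gamma^\pm$ is zero up to $\tau_0-q$ and lies in $[0,q^2]$ up to $\tau_0$. By~\eqref{eq:flat},
\begin{equation}\label{eq:final}
\Gamma^\pm(\tau)=(\tfrac12s^2+K\tau)L^{-16}+O(\sigma^2L^{-17})\qquad\text{for }\tau_0\le\tau\le N .
\end{equation}

Once this is done for both signs, consider the identity
$$\Gamma^-(\tau)-\Gamma^+(n'-1-\tau)=\sum_vy^-(v)-\binom{n'}2 .$$
Taking $\tau=(n'-1)/2$ shows that its right side is $O(KnL^{-17})$. We make it zero by changing the label of every late vertex by the same amount, which is $O(KL^{-17})=o(\eta K)$. This does not affect $\Gamma^\pm(\tau)$ for $\tau\le N/4$, and it preserves~\eqref{eq:final}.

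The vector $y=y^-$ is now majorized. With $\sigma^*(\tau)=\sigma(\min\{\tau,n'-1-\tau\})$, it satisfies
$$0\le\Gamma_y(\tau)\le O(\sigma^*(\tau)^2L^{-16})\qquad\text{for }0\le\tau\le n'-1 .$$
A vertex $v$ of time $t$ has $|y(v)-x^-(v)|=O(Km^2+\sigma(t)\ell)$, and hence $\sigma^*(y(v))=\Theta(\sigma(t))$.

\bigskip\noindent
{\bf Stage 4: Rounding.} \quad
For each integer $k$, consider the indices $j$ with $t_j>w_0/2$ and $2^k\le\sigma(t_j)<2^{k+1}$. Let $C_k$ be the union of their blocks on both sides, and let $H_k$ be the graph formed by their edge sets $F_j$. Then $C_k\subseteq V(H_k)$, and $H_k$ has minimum degree $\Omega(2^kL^2/K)$ by (O1). The graphs $H_k$ are edge-disjoint, and each vertex lies in at most two of them. Let $\mathcal A$ consist of all sets $A\cap C_k$ with $A\in\mathcal A(H_k)$, as given by Lemma~\ref{lem:absorb}.

Apply Lemma~\ref{lem:BF} to $y$ and $\mathcal A$, with intervals of length $\Theta(\sigma^*L^{-7})$, and let $y'$ be the result. Consider one of these intervals $(u,u')$, with midpoint $c$ and length $\lambda$. For the function $\theta(z)=(\lambda/2-|z-c|)_+$ we have
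$$\sum_v\theta(y'(v))=\sum_i\theta(i)-\Gamma_y(u)-\Gamma_y(u')+2\Gamma_{y'}(c)\ge\lambda^2/5 .$$
So $(u,u')$ contains at least two coordinates of $y'$. By Lemma~\ref{lem:BF}(ii), it contains an integer zero of $\Gamma_{y'}$.

Apply Lemma~\ref{lem:BF} again, now to $y'$, using all integer zeros of $\Gamma_{y'}$ as the division points. The intervals again have length $O(\sigma^*L^{-7})$. Let $y''$ be the result. If $\Gamma_{y''}$ were positive somewhere between two consecutive integer zeros, its slope would drop there from at least $1$ to at most $-1$. This requires two coordinates, contrary to Lemma~\ref{lem:BF}(ii). Hence $\Gamma_{y''}=0$, and $y''$ is a permutation of $0,\dots,n'-1$.

It remains to realize the change $y''-y$. On each set of $\mathcal A$ inside $C_k$, its sum is $O(\ell\,2^kL^{-7})$. By Lemma~\ref{lem:absorb}, its restriction to $C_k$, extended by zero, is realized by changing the values on $V(H_k)\cup E(H_k)$ by $O(K\ell^3L^{-9})=o(\eta K)$. All these values are at distance $\Omega(\eta K)$ from $0$ and $K$, so they stay in $[0,K]$.

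Finally, let $v$ be a vertex of side $\pm$ that lies in no $C_k$ and has $y''(v)\ne y(v)$. Its time is less than $w_0/2$. Coordinates at integer zeros of $\Gamma_y$ did not move, so $v$ had rank at least $\tau_0-q$ in Stage~3. Before that stage it therefore had $y^\pm(v)\ge\tau_0-2q$. By~\eqref{eq:early}, $v$ is special. Its required change is $O(sL^{-7})$, and it has been raised by at least $s$, so we simply revise the amount by which it is raised.

The weights are now exactly $\beta^-,\dots,\beta^-+n-1$. This proves Proposition~\ref{prop}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm:main}, Conjecture~\ref{conj} can fail for at most finitely many graphs. We have not optimized the exponents, and the resulting $n_0$ is far too large for a computer search. Our proof says nothing about the remaining orders, so the conjecture stays open in general for $d\ge5$ and $n<n_0$.

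Regularity enters the proof through the averaging in~\eqref{eq:load} and~\eqref{eq:density}, and again when we add $1$ to all labels. It would be interesting to know whether every large graph of order $n$ and minimum degree $\delta$ satisfies $\tvs(G)\le\lceil\frac{n+\delta}{\delta+1}\rceil$.

\begin{thebibliography}{99}
\small

\bibitem{AW} N.~Alon and F.~Wei. Irregular subgraphs. {\em Combin. Probab. Comput.}, 32(2):269--283, 2023.

\bibitem{AKP} M.~Anholcer, M.~Kalkowski, and J.~Przyby{\l}o. A new upper bound for the total vertex irregularity strength of graphs. {\em Discrete Math.}, 309:6316--6317, 2009.

\bibitem{AGMOS} A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan, and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. {\em Oper. Res.}, 65(4):1043--1061, 2017.

\bibitem{BJMR} M.~Ba\v{c}a, S.~Jendrol', M.~Miller, and J.~Ryan. On irregular total labellings. {\em Discrete Math.}, 307:1378--1388, 2007.

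\bibitem{BA} A.~Barra and M.~Afifurrahman. The total vertex irregularity strength for cubic graphs with a perfect matching. As cited in~\cite{SZ}.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. {\em Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{CTW} T.~Cao, Q.~Tang, and H.~Wu. Irregular subgraph in a regular graph. arXiv:2607.06465, 2026.

\bibitem{Deng} K.~Deng. A proof of the Faudree--Lehel conjecture. arXiv:2612.38543, 2026.

\bibitem{FGKP} A.~Frieze, R.~J. Gould, M.~Karo\'nski, and F.~Pfender. On graph irregularity strength. {\em J. Graph Theory}, 41:120--137, 2002.

\bibitem{Kar} D.~R. Karger. Random sampling in cut, flow, and network design problems. {\em Math. Oper. Res.}, 24(2):383--413, 1999.

\bibitem{MP} P.~Majerski and J.~Przyby{\l}o. Total vertex irregularity strength of dense graphs. {\em J. Graph Theory}, 76(1):34--41, 2014.

\bibitem{NBSG} Nurdin, E.~T. Baskoro, A.~N.~M. Salman, and N.~N. Gaos. On the total vertex irregularity strength of trees. {\em Discrete Math.}, 310:3043--3048, 2010.

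\bibitem{SZ} S.~Shan and Y.~Zhong. Total vertex irregularity strength of cubic and $4$-regular graphs. arXiv:2609.30114, 2026.

\bibitem{SSB} F.~Susanto, R.~Simanjuntak, and E.~T. Baskoro. Counterexamples to the total vertex irregularity strength's conjectures. {\em Discrete Math. Lett.}, 12:159--165, 2023.

\end{thebibliography}

\end{document}
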